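\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Stochastic reconstruction without orthogonality,\\ and its exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kern's stochastic reconstruction theorem requires the filtrations attached to different coordinate directions to be orthogonal. We prove it for arbitrary filtrations. We then give each direction its own exponent and determine, for every $1<p<\infty$, exactly when reconstructions exist and when they are unique, both with and without orthogonality. In contrast to the deterministic theory, existence fails on whole bands of exponents. In two or more stochastic dimensions, Kern's statement has no extension to any $\gamma\le0$, even if uniqueness is given up. A variation of the theorem covers integrands that are adapted in time only.
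\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The results in a nutshell}

Hairer's reconstruction theorem \cite{Hai} glues a family $(F_x)_{x\in\R^d}$ of distributions, called a germ, into one distribution $f$ with $|(f-F_x)(\psi_x^\lambda)|\lesssim\lambda^\gamma$. Here $\psi_x^\lambda$ is a test function localized at $x$ on the scale $\lambda$. The role of the exponent is completely understood. By Caravenna and Zambotti \cite{CZ}, every $\gamma$-coherent germ has such an $f$ if and only if $\gamma\neq0$, and $f$ is unique if and only if $\gamma>0$.

Building on L\^e's stochastic sewing lemma \cite{Le20}, Kern \cite{Ker} showed that random germs may be rougher. Suppose that each of the first $e$ coordinates carries a filtration $\cF^i$, and let $E$ be the total scaling weight of these coordinates. His coherence condition asks that, for test functions supported to the right of the base points,
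\begin{equation}\label{eq:kern}
\begin{aligned}
\norm{(F_x-F_y)(\psi_y^\lambda)}_p&\lesssim\lambda^\alpha(|x-y|+\lambda)^{\gamma-\frac E2-\alpha},\\
\norm{\E[(F_x-F_y)(\psi_y^\lambda)\mid\cF^i_{x_i}]}_p&\lesssim\lambda^\alpha(|x-y|+\lambda)^{\gamma-\alpha},\qquad i=1,\dots,e.
\end{aligned}
\end{equation}
For an adapted germ, $p\ge2$ and $\gamma>0$, he obtains a unique adapted $f$ with
\begin{equation}\label{eq:kernconcl}
\norm{(f-F_x)(\psi_x^\lambda)}_p\lesssim\lambda^{\gamma-\frac E2},\qquad
\norm{\E[(f-F_x)(\psi_x^\lambda)\mid\cF^i_{x_i}]}_p\lesssim\lambda^\gamma .
\end{equation}
The filtrations have to be complete, right-continuous and \emph{orthogonal}, meaning that their conditional expectations commute. Kern points out that orthogonality excludes natural Gaussian fields. It is still assumed in the later multiparameter stochastic sewing lemma of Bechtold, Harang and Kern \cite{BHK} and in the reconstruction theorem of Bellingeri and Kern \cite{BK}. Those two results use a different kind of coherence, based on rectangular increments, which we do not consider.

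One would like to know whether orthogonality is needed, and what happens for $\gamma\le0$. The following special case of our results answers both questions.

\begin{theorem}\label{thm:intro}
Let $2\le p<\infty$.
\begin{enumerate}
\item[(i)] For $\gamma>0$, Kern's theorem holds for arbitrary filtrations.
\item[(ii)] If $e\ge2$, then for every $\gamma\le0$ there is an adapted coherent germ, over orthogonal filtrations, for which no adapted $f$ satisfies \eqref{eq:kernconcl}.
\item[(iii)] If $e=1$ and $\gamma\le0$, then every adapted coherent germ admits such an $f$ if and only if $-\gamma/E\in(k+\frac12,k+1)$ for some integer $k\ge0$.
\end{enumerate}
In (ii) and (iii) the test functions are taken sufficiently smooth, as in \cite{Ker}.
\end{theorem}

To see the whole picture, we use an exponent $\gamma_0$ for the unconditional bound and exponents $\gamma_1\ge\dots\ge\gamma_e>\gamma_0$ for the conditional ones. Take $p\ge2$ and the canonical scaling for the moment. For orthogonal filtrations, a unique reconstruction always exists exactly when
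\begin{equation}\label{eq:stair}
\gamma_1>0,\qquad\gamma_2>-\tfrac12,\qquad\dots,\qquad\gamma_e>-\tfrac{e-1}2,\qquad\gamma_0>-\tfrac e2 .
\end{equation}
So only one conditional exponent has to be positive. For arbitrary filtrations and $e\ge2$, a reconstruction always exists exactly when all the conditional exponents are positive and $\gamma_0>-\frac e2$. Orthogonality is thus superfluous in the range of \cite{Ker}, and it cannot be dropped at any other point of \eqref{eq:stair}. Theorem \ref{thm:range} gives the full classification, for every scaling and every $1<p<\infty$.

Section 7 of \cite{Ker} also asks for a version of the theorem with finer $\sigma$-algebras, which would cover integrands adapted only in time. The obstacle identified there is to characterize the limit. Theorem \ref{thm:nested} provides such a version.

Several of our tools are borrowed. The probabilistic input is L\^e's combination of Doob's decomposition with Burkholder's inequality \cite{Le20}. Its version for a general martingale type is in \cite{Le23}. Iterating such an inequality over the coordinates is the method of \cite{WW,Ker,BHK}. We discard each conditional expectation before passing to the next coordinate, so that commutation is not needed. In place of wavelets we use partitions of unity, a classical device which also appears in \cite{ST}. Removing divergent terms at negative exponents follows \cite{Hai,CZ}; see \cite{BZ} for sewing. The logarithmic amplitudes in our counterexamples come from the example for $\gamma=0$ in \cite{CZ}.

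\subsection{The structure of this paper}

Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} states the results. The positive statements are proved in Section \ref{sec:proofs} and the negative ones in Section \ref{sec:counter}. Section \ref{sec:WN} treats white noise. The appendix contains the moment inequality used throughout.

\section{Preliminaries}\label{sec:prelim}

Fix $1\le e\le d$, $r\in\N=\{0,1,\dots\}$, $1<p<\infty$ and a scaling $s\in(0,\infty)^d$. Put
\[
q=\min(p,2),\qquad \nu=1-\tfrac1q,\qquad \tilde r=r\min_i s_i,\qquad s(A)=\sum_{i\in A}s_i .
\]
We write $|s|=s_1+\dots+s_d$, $E=s_1+\dots+s_e$, $S^\lambda x=(\lambda^{s_i}x_i)_i$ and $|x|=\sum_i|x_i|^{1/s_i}$. For a multi-index $k$, $|k|=\sum_i k_i$ and $k\cdot s=\sum_i k_is_i$. The symbols $\le,\wedge,\vee$ act on vectors coordinatewise.

A \emph{random distribution} is a linear map $f:C_c^r(\R^d)\to L_p(\Omega)$ such that $\norm{f(\psi)}_p\le C_K\norm\psi_{C^r}$ for $\psi$ supported in a compact set $K$. A \emph{germ} is a family $(F_x)_{x\in\R^d}$ of random distributions.

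Let $\cB_x^\lambda(R)$ be the set of $\eta\in C^r_c$ with
\[
\supp\eta\subset x+S^\lambda\big([0,R]^e\times[-R,R]^{d-e}\big),\qquad
\norm{\partial^k\eta}_\infty\le R\lambda^{-|s|-k\cdot s}\quad(|k|\le r).
\]
These are the localized test functions $\psi_x^\lambda$. We usually omit $R$. Bounds written with $\lesssim$ are uniform over $\lambda\in(0,1]$ and over such test functions, for each fixed $R$ and each compact set of base points.

For $i=1,\dots,e$, let $(\cF^i_\tau)_{\tau\in\R}$ be any filtration. Measurability is understood up to null sets. We set
\[
\E^i_x=\E[\,\cdot\mid\cF^i_{x_i}]\quad(1\le i\le e),\qquad \E^0_x=\mathrm{Id}.
\]
The filtrations are \emph{orthogonal} if all these operators commute. A random distribution $f$ is \emph{adapted} if, for each $i\le e$, $f(\psi)$ is $\cF^i_\tau$-measurable whenever $\supp\psi\subset\{u_i\le\tau\}$. A germ is adapted if the same holds for $F_x(\psi)$ whenever also $x_i\le\tau$. In \cite{Ker} this is called having stochastic dimension $e$.

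Finally, fix a smooth $\chi\ge0$, supported in $[1,3]^d$, whose integer translates sum to one. With $\epsilon=2^{-n}$, define
\begin{equation}\label{eq:fn}
\Delta_n=S^\epsilon\mathbb Z^d,\qquad\chi_z^n=\chi\big(S^{1/\epsilon}(\cdot-z)\big),\qquad
f_n(\psi)=\sum_{z\in\Delta_n}F_z(\chi_z^n\psi).
\end{equation}
The support of $\chi_z^n$ lies to the right of $z$ in every coordinate. Hence $f_n$ is adapted if $F$ is.

\section{Main results}\label{sec:main}

\subsection{Stochastic reconstruction}

Fix real exponents $\gamma_1\ge\dots\ge\gamma_e>\gamma_0$. The ordering is a matter of labelling. A direction with $\gamma_i\le\gamma_0$ gains nothing from conditioning, and we do not count it as stochastic.

\begin{definition}
A germ is \emph{coherent} if it is adapted and
\begin{equation}\label{eq:coh}
\norm{\E^i_{x\wedge y}(F_x-F_y)(\eta)}_p\lesssim\lambda^{\gamma_i},\qquad\eta\in\cB_x^\lambda\cap\cB_y^\lambda,\quad i=0,\dots,e.
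\end{equation}
A \emph{reconstruction} of $F$ is an adapted random distribution $f$ with
\begin{equation}\label{eq:rec}
\norm{\E^i_x(f-F_x)(\eta)}_p\lesssim\lambda^{\gamma_i},\qquad\eta\in\cB_x^\lambda,\quad i=0,\dots,e.
\end{equation}
\end{definition}

By the tower property, an adapted germ that has a reconstruction is coherent. Condition \eqref{eq:coh} only involves points with $|x-y|\lesssim\lambda$, so there is no parameter $\alpha$. Applying \eqref{eq:kern} to the pairs $(x\wedge y,x)$ and $(x\wedge y,y)$ gives \eqref{eq:coh} with
\begin{equation}\label{eq:line}
\gamma_1=\dots=\gamma_e=\gamma,\qquad\gamma_0=\gamma-\tfrac E2 .
\end{equation}

For $j=0,\dots,e$ define
\[
A_j=\{i\in\{1,\dots,e\}:\gamma_i>\gamma_j\},\qquad E_j=s(A_j),\qquad
\kappa=\min_{0\le j\le e}(\gamma_j+\nu E_j).
\]
Each $A_j$ is an initial segment of $\{1,\dots,e\}$, and $E_0=E$. The inequality $\kappa>0$ is equivalent to
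\[
\gamma_i>-\nu(s_1+\dots+s_{i-1})\quad(1\le i\le e),\qquad\gamma_0>-\nu E,
\]
which is the general form of \eqref{eq:stair}.

\begin{theorem}[Stochastic reconstruction]\label{thm:main}
Let $\kappa>0$, and let $F$ be a coherent germ over arbitrary filtrations. Then $f(\psi)=\lim_n f_n(\psi)$ exists in $L_p$ and defines an adapted random distribution. It satisfies \eqref{eq:rec} for $i=0$ and for every $i$ with $\gamma_i>0$. If the filtrations are orthogonal, it satisfies \eqref{eq:rec} for all $i$. In either case, every reconstruction of $F$ equals $f$.
\end{theorem}

The conditions $\alpha+\tilde r>0$ and $\gamma_0+\tilde r>0$ of \cite{Ker} are not needed here.

\subsection{The exact range of exponents}

For $A\subset\{1,\dots,e\}$, define the set of \emph{forbidden exponents}
\[
\Sigma(A)=\bigcup_{k\in\N^A}\big[-s(A)-k\cdot s,\ -\nu s(A)-k\cdot s\big].
\]
Each band has length $s(A)/q\ge s(A)/2$. If $|A|\ge2$, this is at least $\min_{i\in A}s_i$, so the bands leave no gaps. Therefore
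\begin{equation}\label{eq:sigma}
\Sigma(\emptyset)=\{0\},\qquad
\Sigma(\{i\})=-s_i\bigcup_{k\in\N}[k+\nu,k+1],\qquad
\Sigma(A)=(-\infty,-\nu s(A)]\ \text{ if }|A|\ge2.
\end{equation}

\begin{theorem}[Exact range]\label{thm:range}
Assume $\gamma_0+\tilde r>0$. The following statements refer to all probability spaces and all filtrations of the indicated kind.
\begin{enumerate}
\item[(a)] Every coherent germ has at most one reconstruction if and only if $\kappa>0$. This holds both for arbitrary and for orthogonal filtrations.
\item[(b)] Every coherent germ over orthogonal filtrations has a reconstruction if and only if
\begin{equation}\label{eq:gap}
\gamma_j\notin\Sigma(A_j)\qquad\text{for }j=0,\dots,e.
\end{equation}
\item[(c)] Let $e\ge2$. Every coherent germ over arbitrary filtrations has a reconstruction if and only if $\gamma_1,\dots,\gamma_e>0$ and $\gamma_0>-\nu E$.
\end{enumerate}
\end{theorem}

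For $e=1$ orthogonality is automatic, so all cases are covered. Theorem \ref{thm:intro} follows from Theorems \ref{thm:main} and \ref{thm:range} by inserting \eqref{eq:line} and $\nu=\frac12$ into \eqref{eq:sigma}.

\subsection{Successive conditioning}

We can weaken adaptedness by letting the $i$-th filtration depend on the first $i-1$ coordinates. This resembles lexicographic conditioning for random fields \cite{Ded}. For each $i\le e$ and each $(t_1,\dots,t_{i-1})$, let $\tau\mapsto\cF^i_{t_1,\dots,t_{i-1};\tau}$ be a filtration. No relation between these filtrations is assumed.

\begin{definition}
A germ is \emph{successively coherent} if, for $x\le y$ and $\eta\in\cB_x^\lambda\cap\cB_y^\lambda$, the variable $Y=(F_x-F_y)(\eta)$ has the following properties for $i=1,\dots,e$. It is $\cF^i_{y_1,\dots,y_{i-1};\tau}$-measurable whenever $\supp\eta\subset\{u_i\le\tau\}$, and
\[
\norm Y_p\lesssim\lambda^{\gamma_0},\qquad
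\big\lVert\E[Y\mid\cF^i_{y_1,\dots,y_{i-1};x_i}]\big\rVert_p\lesssim\lambda^{\gamma_i}.
\]
\end{definition}

Every coherent germ is successively coherent. We characterize the limit by a bound that mentions no filtration.

\begin{theorem}\label{thm:nested}
Let $\kappa>0$ and let $F$ be successively coherent. There is exactly one random distribution $f$ such that
\begin{equation}\label{eq:multi}
\Big(\frac\epsilon\lambda\Big)^{|s|}\Big\lVert\sum_{z\in Z}(f-F_z)(\eta_z)\Big\rVert_p\lesssim\lambda^{\gamma_0}\Big(\frac\epsilon\lambda\Big)^\kappa
\end{equation}
whenever $\epsilon=2^{-n}\le\lambda\le1$, $Z\subset\Delta_n\cap(x+S^\lambda[-R,R]^d)$ and $\eta_z\in\cB_z^\epsilon(R)$. It is given by $f=\lim_nf_n$, and it satisfies \eqref{eq:rec} for $i=0$.
\end{theorem}

\section{Proofs of existence and uniqueness}\label{sec:proofs}

From now on $\epsilon=2^{-n}$ and $\delta=\epsilon/\lambda$. Objects indexed by $z\in\Delta_n$ also depend on $n$. With $\mathbf 1=(1,\dots,1)$, put
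\[
z^-=z-2S^\epsilon\mathbf 1,\quad z^+=z+3S^\epsilon\mathbf 1,\quad V_z=z+S^\epsilon[-2,4]^d,\quad
\norm\psi_z=\max_{|k|\le r}\sup_{V_z}\epsilon^{k\cdot s}|\partial^k\psi| .
\]
Multiplying the two partitions of unity gives
\[
f_{n+1}-f_n=\sum_{z\in\Delta_n}G_z,\qquad
G_z(\psi)=\sum_{w\in\Delta_{n+1}}(F_w-F_z)(\chi_z^n\chi_w^{n+1}\psi).
\]
Boundedly many $w$ contribute to $G_z$, and they satisfy $z^-\le w\le z^+$. Each test function in the sum is $\epsilon^{|s|}\norm\psi_z$ times an element of $\cB_z^\epsilon\cap\cB_w^\epsilon$. For a coherent germ it follows that
\begin{equation}\label{eq:G}
\begin{gathered}
G_z(\psi)\text{ is }\cF^i_{z_i^+}\text{-measurable}\quad(1\le i\le e),\\
\norm{\E^i_{z^-}G_z(\psi)}_p\lesssim\epsilon^{|s|+\gamma_i}\norm\psi_z\quad(0\le i\le e).
\end{gathered}
\end{equation}

Fix $\eta\in\cB_x^\lambda$, and choose $N$ with $2^{-N}\le\lambda<2^{1-N}$. For $n\ge N$ we have $\norm\eta_z\lesssim\lambda^{-|s|}$, and $\norm\eta_z\ne0$ for only $O(\delta^{-|s|})$ points $z$. Some of these points lie to the left of $x$. To deal with them, let $\bar z$ be obtained from $z$ by replacing $z_i$ with $z_i\vee x_i$ for $i\le e$. Define $\bar f_n(\eta)$ and $\bar G_z(\eta)$ by using $F_{\bar z},F_{\bar w}$ in place of $F_z,F_w$, with the same cutoffs. Then
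\[
(\bar f_{n+1}-\bar f_n)(\eta)=\sum_z\bar G_z(\eta),\qquad
(\bar f_n-f_n)(\eta)=\sum_z(F_{\bar z}-F_z)(\chi_z^n\eta).
\]
The test functions still lie to the right of the new base points in the first $e$ coordinates. So the summands of both sums satisfy \eqref{eq:G} with $\psi=\eta$. Since $\bar z_i,\bar w_i\ge x_i$ for $i\le e$, coherence also gives
\begin{equation}\label{eq:bar}
\norm{\E^i_x\bar G_z(\eta)}_p\lesssim\epsilon^{|s|+\gamma_i}\norm\eta_z,\qquad
\norm{\E^i_x(\bar f_N-F_x)(\eta)}_p\lesssim\lambda^{\gamma_i}\qquad(0\le i\le e).
\end{equation}
For the second bound, note that $(\bar f_N-F_x)(\eta)=\sum_z(F_{\bar z}-F_x)(\chi_z^N\eta)$ has boundedly many terms.

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that a family $(g_z)$ satisfies the assumptions of Lemma \ref{lem:BDG} in the appendix, with $m=e$ and $a_i\lesssim\epsilon^{\gamma_i}$. Since $s_1+\dots+s_{i-1}\ge E_i$, the lemma gives
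\begin{equation}\label{eq:sum}
\delta^{|s|}\Big\lVert\sum_zg_z\Big\rVert_p\lesssim\sum_{j=0}^e\lambda^{\gamma_j}\delta^{\gamma_j+\nu E_j}\lesssim\lambda^{\gamma_0}\delta^\kappa .
\end{equation}
By \eqref{eq:G}, this applies to $g_z=\delta^{-|s|}G_z(\eta)$ and to the two modified families. Thus, for $n\ge N$,
\begin{equation}\label{eq:cauchy}
\norm{(f_{n+1}-f_n)(\eta)}_p+\norm{(\bar f_{n+1}-\bar f_n)(\eta)}_p+\norm{(\bar f_n-f_n)(\eta)}_p\lesssim\lambda^{\gamma_0}\delta^\kappa .
\end{equation}
The test functions of norm at most one with support in a given compact set lie in a single $\cB_x^1(R)$. Hence $f=\lim_nf_n$ exists and is a random distribution. It is adapted because each $f_n$ is. Moreover,
\begin{equation}\label{eq:tele}
(f-F_x)(\eta)=(\bar f_N-F_x)(\eta)+\sum_{n\ge N}\sum_{z\in\Delta_n}\bar G_z(\eta).
\end{equation}
The first term is controlled by \eqref{eq:bar}. Summing \eqref{eq:cauchy} proves \eqref{eq:rec} for $i=0$.

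If $\gamma_i>0$, the triangle inequality and \eqref{eq:bar} give $\lVert\E^i_x\sum_z\bar G_z(\eta)\rVert_p\lesssim\epsilon^{\gamma_i}$. The sum over $n\ge N$ is $O(\lambda^{\gamma_i})$.

Now let the filtrations be orthogonal and let $1\le i\le e$. Apply Lemma \ref{lem:BDG} with $m=|A_i|$ to $g_z=\delta^{-|s|}\E^i_x\bar G_z(\eta)$. In each direction $l\in A_i$, commutation preserves both the measurability and the bound $a_l\lesssim\epsilon^{\gamma_l}$. By \eqref{eq:bar} we may take $a_0\lesssim\epsilon^{\gamma_i}$. Therefore
\[
\Big\lVert\E^i_x\sum_z\bar G_z(\eta)\Big\rVert_p\lesssim\sum_{l\in A_i\cup\{i\}}\lambda^{\gamma_l}\delta^{\gamma_l+\nu E_l}\lesssim\lambda^{\gamma_i}\delta^\kappa ,
\]
and \eqref{eq:rec} follows from \eqref{eq:tele}.

Finally, let $\tilde f$ be any reconstruction and $\psi$ any test function. The family $g_z=\epsilon^{-|s|}(\tilde f-F_z)(\chi_z^n\psi)$ satisfies the assumptions of \eqref{eq:sum} with $\lambda=1$. So $\lVert\tilde f(\psi)-f_n(\psi)\rVert_p\lesssim\epsilon^\kappa$, and $\tilde f=f$. \qed

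\subsection{Proof of Theorem \ref{thm:nested}}

We first claim that \eqref{eq:sum} holds for
\[
g_z=\sum_w(F_w-F_z)(\eta_{z,w}),\qquad z\in Z,\quad\eta_{z,w}\in\cB_z^\epsilon\cap\cB_w^\epsilon ,
\]
where $w$ runs over $\Delta_n$ or over $\Delta_{n+1}$. For each $z_i$ there are boundedly many possible values of $w_i$. By enumerating them, we split the family into boundedly many families in which $w_i$ is a function of $z_i$ for every $i$. In one such family put $y=z\vee w$, and write $F_w-F_z=(F_w-F_y)-(F_z-F_y)$. The filtration $\cF^i_{y_1,\dots,y_{i-1};\,\cdot}$ depends only on $z_1,\dots,z_{i-1}$. Lemma \ref{lem:BDG} allows this dependence, and the claim follows.

As before, the claim shows that $f=\lim_nf_n$ exists and that $\norm{(f-f_N)(\eta)}_p\lesssim\lambda^{\gamma_0}$ for $\eta\in\cB_x^\lambda$. The boundedly many terms $(F_z-F_x)(\chi_z^N\eta)$ of $(f_N-F_x)(\eta)$ are also $O(\lambda^{\gamma_0})$, as one sees by inserting $F_{z\vee x}$. This gives \eqref{eq:rec} for $i=0$.

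To prove \eqref{eq:multi}, put $\psi=\delta^{|s|}\sum_{z\in Z}\eta_z$. Then
\[
\delta^{|s|}\sum_{z\in Z}(f-F_z)(\eta_z)=\sum_{m\ge n}(f_{m+1}-f_m)(\psi)+\delta^{|s|}\sum_{z\in Z}\sum_{w\in\Delta_n}(F_w-F_z)(\chi_w^n\eta_z).
\]
The function $\psi$ is supported in a box of scale $\lambda$, and $\norm\psi_w\lesssim\lambda^{-|s|}$ for $w\in\Delta_m$, $m\ge n$. So the claim bounds the $m$-th term by $\lambda^{\gamma_0}(2^{-m}/\lambda)^\kappa$ and the last term by $\lambda^{\gamma_0}\delta^\kappa$.

Conversely, \eqref{eq:multi} with $\lambda=1$ and $\eta_z=\epsilon^{-|s|}\chi_z^n\psi$ forces $f(\psi)=\lim_nf_n(\psi)$ for every test function $\psi$. \qed

\subsection{Existence outside the forbidden bands}\label{sec:gaps}

We prove that \eqref{eq:gap} is sufficient in Theorem \ref{thm:range}(b). The sequence $f_n$ may now diverge. We correct it by subtracting adapted counterterms that have the same low-order moments as the $G_z$.

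\medskip\noindent\emph{Step 1: Decomposition.} Write $G_z=\sum_{j=0}^eG_z^j$, where
\[
G_z^0=\prod_{i=1}^e(1-\E^i_{z^-})G_z,\qquad G_z^j=\E^j_{z^-}\prod_{i=1}^{j-1}(1-\E^i_{z^-})G_z\quad(1\le j\le e).
\]
By orthogonality and \eqref{eq:G}, $G_z^j(\psi)$ is $\cF^i_{z_i^+}$-measurable for $1\le i\le e$, and
\begin{equation}\label{eq:Gj}
\lVert G_z^j(\psi)\rVert_p\lesssim\epsilon^{|s|+\gamma_j}\norm\psi_z,\qquad\E^i_{z^-}G_z^j=0\quad(i\in A_j).
\end{equation}

\medskip\noindent\emph{Step 2: Counterterms.} Fix $j$ and $z$. Put
\[
D=\{k\in\N^d:\gamma_j+\nu E_j+k\cdot s\le0\},\qquad
T_t\psi(u)=\sum_{l\in D}\partial^l\psi(t)\frac{(u-t)^l}{l!}.
\]
Since $\gamma_0+\tilde r>0$, every $l\in D$ has $|l|\le r-1$. Since $D$ is closed downwards, $T_t$ fixes the span of the monomials $u^k$, $k\in D$. Writing $\hat u=S^{1/\epsilon}(u-z)$, we have
\[
T_t\psi(u)=\sum_{k\in D}c_k^\psi(t)\,\hat u^k,\qquad
c_k^\psi(t)=\sum_{l\in D,\ l\ge k}\epsilon^{l\cdot s}\partial^l\psi(t)\frac{(-\hat t)^{l-k}}{k!\,(l-k)!}.
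\]

If $D=\emptyset$, set $C_z^j=0$. Otherwise $\gamma_j\le-\nu E_j$, so \eqref{eq:sigma} and \eqref{eq:gap} force $A_j=\emptyset$ or $A_j=\{1\}$. Let $M_k=G_z^j(\hat u^k)$. Let $\rho_i$ be a fixed smooth probability density on $[0,1]$, compactly supported in the interior, rescaled to $[z_i^+,z_i^++\epsilon^{s_i}]$. Define
\[
W_k(\phi)=\begin{cases}
\displaystyle M_k\int\phi(t)\prod_{i\ge1}\rho_i(t_i)\,dt&\text{if }A_j=\emptyset,\\[2mm]
\displaystyle-\int\partial_1\phi(t)\,\E^1_tM_k\prod_{i\ge2}\rho_i(t_i)\,dt&\text{if }A_j=\{1\},
\end{cases}
\qquad C_z^j(\psi)=\sum_{k\in D}W_k(c_k^\psi).
\]
The second expression is a Bochner integral, because the martingale $t_1\mapsto\E^1_tM_k$ has one-sided limits in $L_p$. This martingale is $0$ for $t_1\le z_1^-$ and equals $M_k$ for $t_1\ge z_1^+$. So in both cases $W_k$ is supported in $V_z$, and $W_k(1)=M_k$. It follows that $C_z^j$ and $G_z^j$ agree on the monomials $u^k$, $k\in D$, and that
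\begin{equation}\label{eq:C1}
\lVert C_z^j(\psi)\rVert_p\lesssim\epsilon^{|s|+\gamma_j}\norm\psi_z .
\end{equation}

We check that $W_k$ is adapted. Suppose that $\supp\phi\subset\{t_i\le\tau\}$. If $i\in A_j$, the integrand is $\cF^1_\tau$-measurable. If $i\notin A_j$, then $W_k(\phi)=0$ unless $\tau\ge z_i^+$. In that case $M_k$ is $\cF^i_\tau$-measurable, and so is $\E^1_tM_k$ by orthogonality. Since $\supp c_k^\psi\subset\supp\psi$, the counterterm $C_z^j$ is adapted too. Moreover,
\begin{equation}\label{eq:C2}
\E^i_xC_z^j(\eta)=0\qquad(i\in A_j,\ \eta\in\cB_x^\lambda).
\end{equation}
Indeed, $\E^1_x\E^1_tM_k=\E^1_xM_k$ for $t\in\supp\eta$, and $\int\partial_1c_k^\eta\,dt_1=0$.

\medskip\noindent\emph{Step 3: Coarse scales.} Let $\eta\in\cB_x^\lambda$ and $n<N$, so that $\delta>1$. Only boundedly many $C_z^j(\eta)$ are nonzero. In each of them, integrate by parts in the variables $t_i$ with $i\notin A_j$, moving those derivatives from $\eta$ onto the densities and the polynomials. Using $\norm{M_k}_p\lesssim\epsilon^{|s|+\gamma_j}$ and $\norm{\partial_1^m\eta}_{L_1}\lesssim\lambda^{-ms_1}$, we get, when $D\neq\emptyset$,
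\[
\lVert C_z^j(\eta)\rVert_p\lesssim\begin{cases}
\lambda^{\gamma_j}\delta^{\gamma_j}&\text{if }A_j=\emptyset,\\
\lambda^{\gamma_j}\max_{l\in D}\delta^{\gamma_j+(l_1+1)s_1}&\text{if }A_j=\{1\}.
\end{cases}
\]
The exponents of $\delta$ are negative. In the first case, $\gamma_j\le0$ and $\gamma_j\ne0$. In the second, $l\in D$ gives $\gamma_j\le-(l_1+\nu)s_1$, and then \eqref{eq:gap} gives $\gamma_j<-(l_1+1)s_1$. Hence
\begin{equation}\label{eq:coarse}
\sum_{n<N}\sum_{z\in\Delta_n}\lVert C_z^j(\eta)\rVert_p\lesssim\lambda^{\gamma_j}.
\end{equation}

\medskip\noindent\emph{Step 4: Fine scales.} Let $n\ge N$ and $H_z^j=G_z^j-C_z^j$. The function $\phi(u)=\lambda^{|s|}\eta(z+S^\epsilon u)$ satisfies $|\partial^k\phi|\lesssim\delta^{k\cdot s}$ for $|k|\le r$. Taylor's formula of order $r-1$ therefore gives
\[
\norm{\eta-T_z\eta}_z\lesssim\lambda^{-|s|}\delta^\beta,\qquad\beta=\min\Big(\tilde r,\ \min_{k\notin D}k\cdot s\Big).
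\]
By the definition of $D$ and the assumption on $r$, the number $\kappa_j=\gamma_j+\nu E_j+\beta$ is positive. Since $H_z^j(T_z\eta)=0$, the bounds \eqref{eq:Gj} and \eqref{eq:C1} give $\lVert H_z^j(\eta)\rVert_p\lesssim\delta^{|s|+\beta}\epsilon^{\gamma_j}$. For $i\in A_j$, the variable $H_z^j(\eta)$ is $\cF^i_{z_i^+}$-measurable and is annihilated by $\E^i_{z^-}$. Lemma \ref{lem:BDG}, with $m=|A_j|$ and $a_1=\dots=a_m=0$, shows that
\begin{equation}\label{eq:fine}
\Big\lVert\sum_{z\in Z}H_z^j(\eta)\Big\rVert_p\lesssim\lambda^{\gamma_j}\delta^{\kappa_j}\qquad\text{for every }Z\subset\Delta_n .
\end{equation}
Taking $\lambda=1$, we see that
\[
f=\lim_{n\to\infty}\Big(f_n-\sum_{m<n}\sum_{z\in\Delta_m}\sum_jC_z^j\Big)=f_0+\sum_{n\ge0}\sum_{z\in\Delta_n}\sum_jH_z^j
\]
is a random distribution. The first expression shows that it is adapted.

\medskip\noindent\emph{Step 5: The bounds.} For $n\ge N$, call $z\in\Delta_n$ \emph{interior} if $z_l^-\ge x_l$ for all $l\le e$. For interior $z$ we have $\bar z=z$ and $\bar G_z(\eta)=G_z(\eta)$. For any other $z$, the function $\eta$ vanishes near $z^-$, so Taylor's formula gives
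\begin{equation}\label{eq:bdry}
\norm\eta_z\lesssim\lambda^{-|s|}\delta^{\tilde r}.
\end{equation}
In particular, $\norm{(\bar f_n-f_n)(\eta)}_p\lesssim\epsilon^{\gamma_0}\delta^{\tilde r}\to0$. Consequently,
\[
\begin{aligned}
(f-F_x)(\eta)={}&(\bar f_N-F_x)(\eta)-\sum_{n<N}\sum_{z,j}C_z^j(\eta)+\sum_{n\ge N}\ \sum_{z\text{ interior}}\sum_jH_z^j(\eta)\\
&+\sum_{n\ge N}\ \sum_{z\text{ not interior}}\Big(\bar G_z-\sum_jC_z^j\Big)(\eta).
\end{aligned}
\]
Apply $\E^i_x$, where $0\le i\le e$. If $i\in A_j$, all terms carrying the index $j$ vanish, by \eqref{eq:Gj} and \eqref{eq:C2}. The remaining $j$ satisfy $\gamma_j\ge\gamma_i$. So the first line contributes $O(\lambda^{\gamma_i})$ by \eqref{eq:bar}, \eqref{eq:coarse} and \eqref{eq:fine}. By \eqref{eq:bar}, \eqref{eq:C1} and \eqref{eq:bdry}, the second line contributes at most a constant times $\sum_{n\ge N}\lambda^{\gamma_i}\delta^{\gamma_i+\tilde r}\lesssim\lambda^{\gamma_i}$. Thus $f$ is a reconstruction. \qed

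\section{Counterexamples and the proof of Theorem \ref{thm:range}}\label{sec:counter}

Theorem \ref{thm:main} and Section \ref{sec:gaps} give all three sufficiency statements of Theorem \ref{thm:range}. It remains to prove necessity.

\subsection{A family of noises, and failure of uniqueness}

Let $A\subset\{1,\dots,e\}$ and $0\le\theta\le s(A)$. Write points of $\R^d$ as $u=(t,u')$ with $t=u_A\in\R^A$. Choose a probability measure $\mu$ on $[0,1]^A$ such that every box of scale $\lambda$ has mass $O(\lambda^\theta)$, and $O(\lambda^{-\theta})$ such boxes cover $\supp\mu$. One can take a product of self-similar Cantor measures of dimension $\theta/s(A)$. For $\theta=0$ this means a Dirac mass, and for $\theta=s(A)$ it means Lebesgue measure. If $A=\emptyset$, then $\R^A$ is a point of mass one.

Let $\xi$ be Gaussian white noise with control measure $\mu$ if $p\ge2$, and a compensated Poisson measure of intensity $\mu$ if $p<2$. In both cases $\E[\xi(\phi)\xi(\phi')]=\int\phi\phi'\,d\mu$. If $\phi$ vanishes off $B$, then
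\begin{equation}\label{eq:noise}
\norm{\xi(\phi)}_p\lesssim\norm\phi_\infty\mu(B)^{1/q},\qquad
\norm{\xi(\phi)}_{p'}\lesssim\norm\phi_\infty\mu(B)^\nu ,
\end{equation}
where $p'$ is conjugate to $p$. In the Poisson case this holds because a Poisson variable of mean $a\le1$ has every moment of order at least one bounded by a constant times $a$. Set
\[
\Xi(\phi)=\xi\Big(t\mapsto\int\phi(t,u')\,du'\Big).
\]
If $\phi$ is supported in a box of scale $\lambda$, then \eqref{eq:noise} gives
\begin{equation}\label{eq:Xi}
\norm{\Xi(\phi)}_p\lesssim\lambda^{|s|-s(A)+\theta/q}\norm\phi_\infty .
\end{equation}

For $i\in A$, let $\cF^i_\tau$ be generated by $\xi$ on $\{t_i\le\tau\}$. For $i\notin A$, let it be the full $\sigma$-algebra. Since $\xi$ is independent on disjoint sets, these filtrations are orthogonal, and their completions are right-continuous.

\begin{proof}[Necessity in (a)]
Suppose that $\gamma_j+\nu E_j\le0$. Take $A=A_j$ and $\theta=E_j$. For $\eta\in\cB_x^\lambda$ we have $\E^i_x\Xi(\eta)=0$ if $i\in A$. For every other $i\in\{0,\dots,e\}$,
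\[
\norm{\Xi(\eta)}_p\lesssim\lambda^{-\nu E_j}\le\lambda^{\gamma_j}\le\lambda^{\gamma_i}.
\]
So both $0$ and $\Xi$ reconstruct the zero germ.
\end{proof}

\subsection{A duality lemma}

Both remaining examples are germs of the form
\begin{equation}\label{eq:germ}
F_x(\psi)=\Xi(a_x\partial^k\psi),\qquad k\in\N^A,\quad|k|<r,
\end{equation}
with deterministic amplitudes $a_x\in L_2^{\mathrm{loc}}(\mu\otimes du')$. Such a germ is adapted. If $a_x(u)=h(\log(u_1-x_1))1_{u_1>x_1}$ for a $1$-Lipschitz function $h$, then
\begin{equation}\label{eq:log}
\norm{(a_x-a_y)\partial^k\eta}_\infty\lesssim\lambda^{-|s|-k\cdot s},\qquad\eta\in\cB_x^\lambda\cap\cB_y^\lambda ,
\end{equation}
uniformly in $h$. To see this, put $\sigma=(u_1-x_1)/\lambda^{s_1}\in(0,R]$. Then $|a_x(u)-h(s_1\log\lambda)|\le|\log\sigma|$, while $|\partial^k\eta(u)|\lesssim\sigma\lambda^{-|s|-k\cdot s}$. The same holds with $y$ in place of $x$.

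To recover the amplitude from a random distribution $g$, define for a test function $\eta$ and a Borel set $B\subset[0,1]^A$
\[
[g;\eta,B]=\sum_{l\le k}\frac{\E\big[g\big((u_A-c)^l\eta\big)\,\xi\big((c-t)^{k-l}1_B\big)\big]}{l!\,(k-l)!}.
\]
This is a bilinear form evaluated on the polynomial $(u_A-t)^k/k!$, with $u_A$ and $t$ regarded as separate variables. Hence it does not depend on $c\in\R^A$. It is linear in $g$ and $\eta$, and additive in $B$. At $u_A=t$, the derivative $\partial_u^k\big(\eta(u)(u_A-t)^k/k!\big)$ equals $\eta(u)$. Therefore
\begin{equation}\label{eq:pair}
[F_x;\eta,B]=\int_B\int a_x\eta\,du'\,d\mu .
\end{equation}

\begin{lemma}\label{lem:dual}
Let $f$ be a reconstruction of \eqref{eq:germ} with respect to the above filtrations or larger ones. Suppose that $\norm{(f-F_y)(\eta)}_p\lesssim\epsilon^v$ for $\eta\in\cB_y^\epsilon$. Let $Q\subset[0,1]^A$ be a box and let $\psi\in\cB_x^\lambda$. Assume that for $i\in A$ and $\tau\in\R$,
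\begin{equation}\label{eq:causal}
[f;\eta,B]=0\quad\text{if }\supp\eta\subset\supp\psi\cap\{u_i\le\tau\}\text{ and }B\subset Q\cap\{t_i>\tau\}.
\end{equation}
For $\epsilon=2^{-n}\le\lambda$, put $O_z=\{t\in Q:t_i>z_i\text{ for all }i\in A\}$, $U_z=z_A+S^\epsilon[-2,3]^A$ and
\[
J_n=\sum_{z\in\Delta_n}[f;\chi_z^n\psi,O_z],\qquad
\omega_n=\delta^{|s|}\epsilon^{k\cdot s}\sum_{z:\,\chi_z^n\psi\ne0}\mu(U_z)^\nu .
\]
Then, with constants independent of $Q$,
\begin{align}
\Big|J_n-\sum_z\int_Q\int a_z\chi_z^n\psi\,du'\,d\mu\Big|&\lesssim\epsilon^v\omega_n,\label{eq:J1}\\
|J_{n+1}-J_n|&\lesssim\sum_{i\in A}\epsilon^{\gamma_i}\omega_n.\label{eq:J2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:causal}, we may replace $O_z$ by $O_z\cap U_z$ in $J_n$. Write $f=F_z+(f-F_z)$. By \eqref{eq:pair}, the first part gives the integral in \eqref{eq:J1}. For the second part take $c=z_A$. H\"older's inequality and \eqref{eq:noise} bound it by a constant times $\delta^{|s|}\epsilon^{v+k\cdot s}\mu(U_z)^\nu$. This proves \eqref{eq:J1}.

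For $z\in\Delta_n$ and $w\in\Delta_{n+1}$, put $\eta=\chi_z^n\chi_w^{n+1}\psi$ and $y=z\vee w$. Since $O_y=O_z\cap O_w$,
\[
J_{n+1}-J_n=\sum_{z,w}\big([f;\eta,O_w\setminus O_y]-[f;\eta,O_z\setminus O_y]\big).
\]
By \eqref{eq:causal}, both sets may be intersected with $U_z$. Each then splits into at most $|A|$ pieces $B$, each contained in $\{t_i\le y_i\}$ for some $i\in A$. On such a piece $[F_y;\eta,B]=0$ by \eqref{eq:pair}, and the noise on $B$ is $\cF^i_{y_i}$-measurable. Hence
\[
\big|[f;\eta,B]\big|=\big|[\E^i_y(f-F_y);\eta,B]\big|\lesssim\delta^{|s|}\epsilon^{\gamma_i+k\cdot s}\mu(U_z)^\nu .
\]
Summing over $z$ and the boundedly many relevant $w$ gives \eqref{eq:J2}.
\end{proof}

\subsection{The forbidden bands}

\begin{proof}[Necessity in (b)]
Suppose that $v=\gamma_j\in\Sigma(A_j)$, and take $A=A_j$. There are $k\in\N^A$ and $\theta\in[0,s(A)]$ with
\[
v=-s(A)-k\cdot s+\theta/q .
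\]
Since $k\cdot s\le-v<\tilde r$, we have $|k|<r$. Consider \eqref{eq:germ} with
\[
a_x(u)=-\log(u_1-x_1)\,1_{u_1>x_1}.
\]
This amplitude is locally square integrable, whether the measure in the first coordinate is a Dirac, Cantor or Lebesgue measure. By \eqref{eq:Xi} and \eqref{eq:log}, $\norm{(F_x-F_y)(\eta)}_p\lesssim\lambda^v$ for $\eta\in\cB_x^\lambda\cap\cB_y^\lambda$. The conditional expectations in \eqref{eq:coh} vanish for $i\in A$, and $\gamma_i\le v$ for $i\notin A$. So $F$ is coherent.

Suppose that $f$ is a reconstruction. We have $\E^j_y=\mathrm{Id}$ because $j\notin A$, so \eqref{eq:rec} gives the first assumption of Lemma \ref{lem:dual}. Assumption \eqref{eq:causal} follows from adaptedness and independence. Take $\lambda=1$, $Q=[0,1]^A$, and a test function $\psi\ge0$ equal to one on $[0,1]^d$. Only $O(\epsilon^{-\theta-|s|+s(A)})$ points $z$ contribute to $\omega_n$. Hence
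\[
\omega_n\lesssim\epsilon^{s(A)+k\cdot s-\theta+\nu\theta}=\epsilon^{-v}.
\]
Since $\gamma_i>v$ for $i\in A$, \eqref{eq:J2} shows that $J_n$ is bounded. But $a_z\ge ns_1\log2-\log3$ on $\supp\chi_z^n$, so \eqref{eq:J1} shows that $J_n\to\infty$. This is a contradiction.
\end{proof}

\begin{remark}
For $x_1\le y_1$ and $\eta\in\cB_y^\lambda$, the argument for \eqref{eq:log} gives $\norm{(F_x-F_y)(\eta)}_p\lesssim\lambda^v\log(2+|x-y|/\lambda)$. With the exponents \eqref{eq:line} and $j=0$, this germ thus satisfies \eqref{eq:kern} for every $\alpha<\gamma_0$. The negative statements of Theorem \ref{thm:intro} therefore also hold for the original notion of coherence.
\end{remark}

\subsection{Filtrations that are not orthogonal}

\begin{proof}[Necessity in (c)]
The condition $\gamma_0>-\nu E$ is necessary by (b) and \eqref{eq:sigma}. So assume that $e\ge2$ and $-\nu E<\gamma_0<\gamma_e\le0$. Then $r\ge1$. Take $A=\{1,\dots,e\}$, Lebesgue measure $\mu$, and $k=0$.

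\medskip\noindent\emph{The filtrations.} Choose $\lambda_m=2^{-N_m}$, with integers $N_m\ge4^m$, and pairwise disjoint boxes
\[
Q_m=t^m+S^{\lambda_m}[0,2]^e\subset[0,1]^e,\qquad m\ge1.
\]
Put $Q_m'=t^m+S^{\lambda_m}[0,1]^e$ and $Q_m^\tau=Q_m\cap\{t_e>\tau\}$. Enlarge every $\cF^e_\tau$ by all the variables $\xi(Q_m)$, and keep the other filtrations. If $\phi$ is bounded and vanishes off $Q_m^\tau$, and $\mu(Q_m^\tau)>0$, then
\begin{equation}\label{eq:bridge}
\E[\xi(\phi)\mid\cF^e_\tau]=\frac{\xi(Q_m^\tau)}{\mu(Q_m^\tau)}\int\phi\,d\mu .
\end{equation}
Indeed, $\cF^e_\tau$ is generated by $\xi(Q_m^\tau)$ and by variables that depend only on the noise outside $Q_m^\tau$. The formula is then the classical one for bridges. It follows from linear regression in the Gaussian case, and from the uniform distribution of the points given their number in the Poisson case.

\medskip\noindent\emph{The germ.} Set
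\[
b=\frac{\gamma_e+\nu E}{\gamma_0+\nu E}>1,\qquad\ell_m=\lambda_m^b,\qquad
c_m=\lambda_m^{\gamma_e+\nu E}=\ell_m^{\gamma_0+\nu E}.
\]
With $\log_+\sigma=\log(\sigma\vee1)$, use \eqref{eq:germ} with the locally bounded amplitude
\[
a_x=\sum_m2^{-m}a_x^m,\qquad a_x^m(u)=c_m1_{Q_m'}(u_A)\log_+\frac{u_1-x_1}{\ell_m^{s_1}}.
\]
We check coherence for each $a^m$, uniformly in $m$. Let $\eta\in\cB_x^\lambda\cap\cB_y^\lambda$ and $\phi=\int(a_x^m-a_y^m)\eta\,du'$. By \eqref{eq:log}, $\norm\phi_\infty\lesssim c_m\lambda^{-E}$. Also $\phi=0$ unless $\lambda\gtrsim\ell_m$. Hence
\[
\norm{\xi(\phi)}_p\lesssim c_m\lambda^{-\nu E}1_{\lambda\gtrsim\ell_m}\lesssim\lambda^{\gamma_0}.
\]
The conditional expectations in the directions $1,\dots,e-1$ vanish. For direction $e$, put $\tau=x_e\wedge y_e$. The function $\phi$ vanishes off $Q_m'\cap\{t_e>\tau\}$. If this set is nonempty, then $\mu(Q_m^\tau)\ge\mu(Q_m)/2$. So \eqref{eq:bridge} and \eqref{eq:noise} give
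\[
\norm{\E[\xi(\phi)\mid\cF^e_\tau]}_p\lesssim\lambda_m^{-\nu E}\norm\phi_{L_1}\lesssim\lambda_m^{\gamma_e}\min(1,\lambda_m/\lambda)^E\le\lambda^{\gamma_e}.
\]
The last step uses $-E<\gamma_e\le0$. Thus $F$ is coherent.

\medskip\noindent\emph{There is no reconstruction.} Suppose that $f$ is one. Fix $m$, and put $\lambda=\lambda_m$, $N=N_m$, $Q=Q_m$ and $x=(t^m,0)$. Let $\psi\in\cB_x^\lambda$ be a fixed smooth probability density, rescaled to have support in $x+S^\lambda[\frac14,\frac34]^d$. The constants below do not depend on $m$.

We first verify \eqref{eq:causal}. For $i<e$ it follows from independence. For $i=e$ we may assume $\tau\le x_e+\lambda^{s_e}$, by decreasing $\tau$ if necessary. Since $f(\eta)$ is $\cF^e_\tau$-measurable, \eqref{eq:bridge} shows that $\E[f(\eta)\xi(B)]$ is a constant multiple of $\mu(B)$ for $B\subset Q_m^\tau$. The set $B=Q_m^\tau\cap\{t_1>x_1+\lambda^{s_1}\}$ has positive measure. By adaptedness in direction $1\neq e$, the noise on this set is independent of $f(\eta)$. So the multiple is zero, as required.

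Apply Lemma \ref{lem:dual} with $v=\gamma_0$. Here $\omega_n\lesssim\epsilon^{\nu E}$. For large $n$, all the products $a_z\chi_z^n\psi$ vanish. Since $\gamma_0+\nu E>0$, \eqref{eq:J1} gives $J_n\to0$. Then \eqref{eq:J2} yields
\[
|J_N|\lesssim\sum_{n\ge N}2^{-n(\gamma_e+\nu E)}\lesssim c_m .
\]
On the other hand, $\chi_z^N\psi\ne0$ implies $z_i<x_i$ for all $i$, and so $O_z=Q$. Since $\xi(Q)$ is $\cF^e_{x_e}$-measurable,
\[
\begin{aligned}
J_N=\E[f(\psi)\xi(Q)]&=\int a_x\psi\,du+\E\big[\xi(Q)\,\E^e_x(f-F_x)(\psi)\big]\\
&\ge2^{-m}c_m\big(s_1(b-1)N_m\log2-\log4\big)-Cc_m .
\end{aligned}
\]
As $2^{-m}N_m\to\infty$, the two estimates contradict each other for large $m$.
\end{proof}

This completes the proof of Theorem \ref{thm:range}.

\section{Integration against white noise}\label{sec:WN}

Let $\xi$ be white noise on $\R^d$, and take $e=d$ and $2\le p<\infty$. Suppose that $X(x)\in L_p$ is measurable with respect to the noise on $\{u_1\le x_1\}$, and that $\norm{X(x)-X(y)}_p\lesssim|x-y|^\beta$ for some $\beta>0$. In \cite{Ker}, such integrands are treated for $p=2$ by a separate theorem on covariances. Theorem \ref{thm:nested} treats them for every such $p$.

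Put $F_x(\psi)=X(x)\xi(1_{u_1>x_1}\psi)$. Let $\cF^1_\tau$ be generated by the noise on $\{u_1\le\tau\}$. For $i\ge2$, let $\cF^i_{t_1,\dots,t_{i-1};\tau}$ be generated by the noise on $\{u_1\le t_1\}\cup\{u_i\le\tau\}$. For $x\le y$ and $\eta\in\cB_x^\lambda\cap\cB_y^\lambda$, the variable
\[
Y=(F_x-F_y)(\eta)=(X(x)-X(y))\,\xi(\eta)
\]
has the required measurability. The factor $\xi(\eta)$ is centered and independent of the noise on $\{u_1\le y_1\}\cup\{u_i\le x_i\}$. Hence all the conditional expectations of $Y$ vanish, and $\norm Y_p\lesssim\lambda^{\beta-|s|/2}$. So $F$ is successively coherent, with $\gamma_i=\beta$ for $i\ge1$, $\gamma_0=\beta-|s|/2$ and $\kappa=\beta$.

Finally, $f_n(\psi)$ is the Walsh integral \cite{Wal} of $\psi\sum_zX(z)\chi_z^n$. This integrand is predictable and converges to $\psi X$ in $L_2(\R^d\times\Omega)$. By the It\^o isometry, the distribution characterized by \eqref{eq:multi} is
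\[
f(\psi)=\int X(u)\psi(u)\,\xi(du).
\]

\appendix
\section{A BDG-type inequality for arbitrary filtrations}

\begin{lemma}\label{lem:BDG}
Let $0\le m\le e$, let $L\ge1$ be an integer, and let $\epsilon=2^{-n}\le\lambda$ and $\delta=\epsilon/\lambda$. Let $g_z$ be random variables indexed by a subset of $\Delta_n\cap(x+S^\lambda[-L,L]^d)$, with $\norm{g_z}_p\le a_0$. Assume that for $i=1,\dots,m$,
\[
g_z\text{ is }\cF^i_{z_i+L\epsilon^{s_i}}\text{-measurable},\qquad
\norm{\E[g_z\mid\cF^i_{z_i-L\epsilon^{s_i}}]}_p\le a_i .
\]
The filtration $\cF^i$ may depend on $z_1,\dots,z_{i-1}$. Then, with a constant depending only on $p,d,L$,
\[
\delta^{|s|}\Big\lVert\sum_zg_z\Big\rVert_p\lesssim\sum_{i=1}^ma_i\delta^{\nu(s_1+\dots+s_{i-1})}+a_0\delta^{\nu(s_1+\dots+s_m)}.
\]
\end{lemma}

\begin{proof}
For martingale differences $d_k$, Burkholder's inequality \cite{Bur} states that $\norm{\sum d_k}_p\le C_p\lVert(\sum d_k^2)^{1/2}\rVert_p$. The right side is at most $C_p(\sum\norm{d_k}_p^q)^{1/q}$. This follows from Minkowski's inequality if $p\ge2$, and from $\ell_p\subset\ell_2$ if $p<2$.

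Suppose that $Y_k$ is $\mathcal G_{k+1}$-measurable for a filtration $(\mathcal G_k)$. Take $d_k=Y_k-\E[Y_k\mid\mathcal G_k]$, so that $\norm{d_k}_p\le2\norm{Y_k}_p$. As in \cite{Le20}, we obtain
\begin{equation}\label{eq:onedim}
\Big\lVert\sum_kY_k\Big\rVert_p\le\sum_k\norm{\E[Y_k\mid\mathcal G_k]}_p+2C_p\Big(\sum_k\norm{Y_k}_p^q\Big)^{1/q}.
\end{equation}
The last sum contains no conditional expectation.

Extend $g_z$ by zero to all of $\Delta_n$. For $0\le i\le m$, put
\[
\Lambda_i=\delta^{s_{i+1}+\dots+s_d}\sup_{z_1,\dots,z_i}\Big\lVert\sum_{z_{i+1},\dots,z_d}g_z\Big\rVert_p .
\]
The coordinate $z_l$ takes $O(\delta^{-s_l})$ relevant values, so $\Lambda_m\lesssim a_0$. For $1\le i\le m$, freeze $z_1,\dots,z_{i-1}$, and split the values of $z_i/\epsilon^{s_i}$ into residue classes modulo $2L$. On each class, apply \eqref{eq:onedim} to the variables $\sum_{z_{i+1},\dots,z_d}g_z$ and the $\sigma$-algebras $\cF^i_{z_i-L\epsilon^{s_i}}$. This gives
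\[
\Lambda_{i-1}\lesssim a_i+\delta^{s_i-s_i/q}\Lambda_i=a_i+\delta^{\nu s_i}\Lambda_i .
\]
Iterating from $i=m$ down to $i=1$ proves the lemma.
\end{proof}

\end{document}
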